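\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Breakdown of Hyperuniversality in the Fully Anisotropic
Three-Dimensional Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical finite-size scaling amplitudes of the free energy, $A_f$, and
of the spin-spin inverse correlation length, $A_s$, are studied for periodic
$L\times L\times\infty$ bars of the simple-cubic Ising lattice as
$L\to\infty$. We prove that, for every fixed $J_x/J_z$ and all small
$J_y/J_x$, both the directional geometric mean of $A_f$ and the ratio
$A_f/A_s$ exceed a constant times $(J_y/J_x)^{-1/3}$. Neither quantity is
therefore universal. No scaling hypothesis is used.
\end{abstract}
\maketitle

\section{Introduction}

In the finite-size scaling theory of Privman and Fisher \cite{PF}, a
periodic $L\times L\times\infty$ bar at the bulk critical point has a
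spin-spin inverse correlation length and a reduced free-energy density of
the form
\begin{equation}
 \kappa_L\simeq A_sL^{-1},\qquad f_L\simeq f_\infty+A_fL^{-3}, \tag{1}
\end{equation}
and for isotropic systems $A_s$ and $A_f$ are universal. The corresponding
amplitudes of two-dimensional Ising strips are $\pi/4$ and $\pi/12$.
Lattice anisotropy multiplies both by one factor, which is inverted when
the strip is turned through a right angle \cite{NB}.

From transfer-matrix data for $L=3$ and 4, Yurishchev \cite{Y1} inferred
the same structure for the simple-cubic lattice with couplings
$J_x,J_y,J_z$:
\begin{equation}
 A_s^{(\alpha)}=R_\alpha X,\qquad A_f^{(\alpha)}=R_\alpha Y,\qquad
 R_xR_yR_z=1. \tag{2}
\end{equation}
Here $\alpha$ is the axis of the bar, and $X,Y$ do not depend on the
couplings. The amplitude ratios and the directional geometric means would
then be universal. Later he withdrew the claim that the ratios are constant
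over the whole range of $J_y/J_x$ \cite{Y2}. The reason is that anisotropy
should be equivalent to a rescaling of lengths \cite{INW}, which changes
the shape of the cross section. Shape effects were also studied by
simulation \cite{KOK}, and the nonuniversality of anisotropic systems has
been developed in field theory \cite{CD}.

These arguments assume a scaling form or use finite sizes, so they are not
proofs for the lattice model. Recent rigorous results on rotational
invariance and scaling relations \cite{Q,LMX} are for the isotropic lattice.
Those on weakly coupled planes \cite{QJL} concern the bulk free energy and
its derivatives. To our knowledge, none of them decides Eq.~(2).

In this paper Eq.~(2) is disproved. Since the limits implied in Eq.~(1) are
not known to exist, we define
\begin{equation}
 A_f^{(\alpha)}=\limsup_{L\to\infty}L^3\bigl(f_L^{(\alpha)}-f_\infty\bigr),
 \qquad
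 A_s^{(\alpha)}=\liminf_{L\to\infty}L\kappa_L^{(\alpha)}, \tag{3}
\end{equation}
with the value $\infty$ allowed. These are the usual amplitudes whenever
Eq.~(1) holds.

\medskip\noindent{\bf Theorem.} {\it For every $J_x/J_z>0$ there are
$c,\epsilon_0>0$ such that, for $0<\epsilon=J_y/J_x<\epsilon_0$,}
\begin{align}
 A_f^{(\alpha)}&\ge c\,\epsilon^{-1/3} &&(\alpha=x,y,z), \tag{4}\\
 A_f^{(\alpha)}&\ge c\,\epsilon^{-1/3}\bigl(A_s^{(\alpha)}\bigr)^3
 &&(\alpha=x,z). \tag{5}
\end{align}
{\it In particular,}
\begin{equation}
 \bigl(A_f^{(x)}A_f^{(y)}A_f^{(z)}\bigr)^{1/3}\ge c\,\epsilon^{-1/3},
 \qquad A_f^{(z)}\ge c\,\epsilon^{-1/3}A_s^{(z)}. \tag{6}
\end{equation}

The proof treats the logarithm of the transfer matrix as a quantum
Hamiltonian. Its signals cross the weak bonds with a velocity at most of
order $\epsilon^{1/3}$ (Sec.~II). A cross section therefore holds many
causally separate regions, and at criticality each of them contributes to
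the free energy (Sec.~III).

\section{Model and Locality of the Transfer Matrix}

The spins $S_p=\pm1$ occupy the sites $p=(x,y,z)$, and
\begin{equation}
 {\cal H}=-\sum_p\sum_{\alpha=x,y,z}J_\alpha S_pS_{p+e_\alpha}. \tag{7}
\end{equation}
The temperature is always the bulk critical one, and
$K_\alpha=J_\alpha/k_BT_c$. We fix $J_x/J_z$. As $T_c$ is monotone in $J_y$,
$K_x$ and $K_z$ stay between positive constants for $0<\epsilon\le1$, while
$K_y=\epsilon K_x$. The letters $c,C$ denote positive constants which
depend only on $J_x/J_z$ and may change from line to line.

Let $f(a,b,n)=(abn)^{-1}\ln Z$ for the $a\times b\times n$ torus. Thus
$f_L^{(z)}=f(L,L,\infty)$, and similarly for the other axes. The bulk
two-point function is $G(p)=\langle S_0S_p\rangle$. We use the following
known facts.

(i) Correlations are non-negative and increase with the couplings, and
$\langle S_0S_{p+e_\alpha}\rangle\ge\tanh K_\alpha\langle S_0S_p\rangle$
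\cite{Gr}. The function $G$ is non-increasing in each of $|x|,|y|,|z|$
\cite{MMS}.

(ii) Every spin moment is at most the same moment of the centered Gaussian
field with the same covariance \cite{Ne}.

(iii) For finitely supported real $h$, the infrared bound \cite{FSS} gives
\[
 \Bigl\langle\Bigl(\sum_ph_pS_p\Bigr)^2\Bigr\rangle\le
 \int\frac{d^3k}{(2\pi)^3}\,
 \frac{|\hat h(k)|^2}{2\sum_\alpha K_\alpha(1-\cos k_\alpha)} .
\]

(iv) The Gibbs state at $T_c$ is unique \cite{ADS}. Correlations on large
tori thus converge to the bulk ones, and $G(p)\to0$ as $|p|\to\infty$.

(v) For every finite set $D\ni0$ one has \cite{SL}
\[
 \varphi(D)=\sum_{p\in D,\,q\notin D}K_{pq}\langle S_0S_p\rangle_D\ge1,
\]
where $K_{pq}$ is the bond coupling and $\langle\cdot\rangle_D$ refers to
$D$ with free boundaries.

(vi) For translation-invariant ferromagnetic pair couplings of finite range,
doubling a period of the torus does not increase $f$. This is a case of
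Ruozzi's inequality \cite{Ru}, and it follows from Ginibre's substitution
\cite{Gi}. Let $S,S'$ be the spins on the two halves of the doubled torus,
and $t=(S+S')/2$, $r=(S-S')/2$. The two copies of a bond contribute
$2K_{pq}(t_pt_q\pm r_pr_q)$ to the exponent, and taking all signs positive
gives the square of the original $Z$. On expanding the exponential, every
monomial in $t,r$ has a non-negative sum over spins, which proves the
claim.

Let $V$ be the symmetric, positive definite transfer matrix along $z$ for a
periodic $a\times b$ cross section. Let $\Lambda_0$ be its largest
eigenvalue and $\Omega$ the normalized eigenvector. Then
$\kappa=\ln(\Lambda_0/\Lambda_1)$, where $\Lambda_1$ is the largest
eigenvalue that is odd under spin inversion. Put
\begin{equation}
 H=-\ln(V/\Lambda_0)\ge0,\qquad B(t)=e^{itH}Be^{-itH}. \tag{8}
\end{equation}
Operator averages are taken in $\Omega$, and $\nu_B$ is the spectral
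measure of $H$ in the vector $B\Omega$. For functions $B,B'$ of the spins,
$\langle Be^{-nH}B'\rangle$ is their correlation at distance $n$ along the
bar.

Appendix A establishes a bound of Lieb-Robinson type \cite{LR} for $H$.
There are constants $u,C_1$ with the following property. Set
\begin{equation}
 v=C_1\epsilon^{1/3},\qquad d(p,p')=|x-x'|/u+|y-y'|/v, \tag{9}
\end{equation}
with periodic distances. For small $\epsilon$, all large $a,b$, and
operators $B,B'$ supported on the sets $D,D'$,
\begin{equation}
 \|[B(t),B']\|\le C|D|\,\|B\|\,\|B'\|\,e^{-v[d(D,D')-|t|]}. \tag{10}
\end{equation}
A consequence, derived there too, is a clustering inequality. Let $M$ be
the sum of the spins in $D$, and $M'$ the same sum for a translate $D'$
with $d(D,D')\ge2\tau$. Then, for every $n\ge1$,
\begin{equation}
 \langle Me^{-nH}M'\rangle\le
 C\int\min\{1,(\tau E)^{-2}\}\,d\nu_M(E)+C|D|^3\tau e^{-v\tau}. \tag{11}
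\end{equation}
At fixed $\epsilon$, the last term will always be exponentially small in
the largest length present. Such terms are denoted by ${\cal E}$.
Everything above also holds with $x$ and $z$ interchanged.

\section{Estimation of the Critical Amplitudes}

\subsection{Free energy}

Let $M$ be the mean spin of an $\ell\times m$ rectangle in the $xy$ plane,
and let $\Gamma(n)$ be its bulk correlation with its translate by $n$ along
$z$. Appendix B shows that there are rectangles with arbitrarily large
$\ell$, and integers $n_1,n_2$, such that
\begin{equation}
 m\le Cv\ell,\qquad c\ell\le n_1<n_2\le C\ell,\qquad
 \Gamma(n_1)-\Gamma(n_2)\ge c\,\Gamma(0). \tag{12}
\end{equation}
We take such a rectangle and use it to build many distinguishable states of
low energy.

First we replace $M$ by a bounded operator. By (ii),
$\hat M=M/\Gamma(0)^{1/2}$ has fourth moment at most 3. Its part with
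$|\hat M|>h$ therefore has mean square at most $3/h^2$. Put $B=\hat M/h$
where $|\hat M|\le h$, and $B=0$ elsewhere. For a large constant $h$,
Eq.~(12), the Schwarz inequality and (iv) give
\[
 \int(e^{-n_1E}-e^{-n_2E})\,d\nu_B(E)\ge c
\]
for all large $a,b$. The mass of $\nu_B$ is at most one, and the integrand
is at most $\min\{n_2E,e^{-n_1E}\}$. Hence $\nu_B$ gives weight at least
$c$ to an interval $c/\ell\le E\le C/\ell$. Choose $\tau=c\ell$ so that
$\tau E\le1$ on this interval, and define
\[
 F=\frac1\tau\int_0^\tau B(t)\,dt,\qquad
 \dot F=i[H,F]=\frac{B(\tau)-B}{\tau}.
\]
Then
\begin{equation}
 \|F\|\le1,\qquad\|\dot F\|\le\frac2\tau,\qquad
 \langle FHF\rangle=\int E\,\Bigl|\frac{e^{i\tau E}-1}{\tau E}\Bigr|^2
 d\nu_B\ge\frac c\tau. \tag{13}
\end{equation}

Next we place translates $F_1,\dots,F_N$ on a grid with spacings
$\lceil\ell+2u\tau\rceil$ and $\lceil m+2v\tau\rceil$, taking $a,b$ to be
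multiples of these. For large $\ell$,
\begin{equation}
 N\ge c\,ab/(v\ell^2). \tag{14}
\end{equation}
Rectangles that are $r$ grid steps apart have $d\ge2r\tau$. By Eq.~(10),
\[
 \sum_{k\ne j}\bigl(\|[F_k,F_j]\|+\tau\|[F_k,\dot F_j]\|\bigr)\le\eta,
 \qquad \eta=C\ell m\sum_{r\ge1}re^{-(2r-1)v\tau}.
\]
Here $\eta\to0$ as $\ell\to\infty$, uniformly in $N$.

For signs $\xi_j=\pm1$ and $0<\lambda\le1$, put
${\cal F}=\sum_j\xi_jF_j$ and $\Omega_\xi=e^{i\lambda{\cal F}}\Omega$.
The mean energy of $\Omega_\xi$ is at most
$\lambda\|[H,{\cal F}]\|\le2N/\tau$. Moreover,
\[
 -i[{\cal F},\dot F_j]=\xi_j[F_j,[H,F_j]]+O(\eta/\tau),\qquad
 \|[{\cal F},[F_j,\dot F_j]]\|\le C/\tau .
\]
Since $\langle\dot F_j\rangle=0$, integration in $\lambda$ yields
\begin{equation}
 (\Omega_\xi,\dot F_j\Omega_\xi)=2\lambda\xi_j\langle FHF\rangle
 +O\bigl((\lambda\eta+\lambda^2)/\tau\bigr). \tag{15}
\end{equation}
Fix $\lambda$ as a small constant. For large $\ell$, the left side then has
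the sign of $\xi_j$ and modulus at least $c/\tau$.

Let $\rho$ be the uniform mixture of the states $\Omega_\xi$, and
$\rho_j^\pm$ the mixtures with $\xi_j=\pm1$. Equations (13) and (15) give
$\|\rho_j^+-\rho_j^-\|_1\ge c$. We now argue as for quantum random access
codes \cite{Na}. The entropy ${\cal S}(\rho)$ equals the mutual information
between $\xi$ and the quantum state. The $\xi_j$ are independent, so by the
chain rule and strong subadditivity this is at least the sum of the
informations on the single $\xi_j$. Pinsker's inequality then gives
\[
 {\cal S}(\rho)\ge\frac18\sum_j\|\rho_j^+-\rho_j^-\|_1^2\ge cN .
\]
By the Gibbs variational principle,
\[
 \ln{\rm Tr}\,e^{-nH}\ge{\cal S}(\rho)-n\,{\rm Tr}\,\rho H
 \ge N(c-2n/\tau).
\]
This is at least $cN$ if $n$ is the integer part of a small constant times
$\ell$. The left side equals $abn[f(a,b,n)-f(a,b,\infty)]$. Using Eq.~(14)
and letting $a,b\to\infty$, we obtain
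\begin{equation}
 f(\infty,\infty,n)-f_\infty\ge\frac{c}{v\,n^3} \tag{16}
\end{equation}
for infinitely many $n$. By (vi), both $f_n^{(x)}$ and $f_n^{(y)}$ are at
least $f(\infty,\infty,n)$. This proves Eq.~(4) for $\alpha=x,y$.
Interchanging $x$ and $z$ proves it for $\alpha=z$.

\subsection{Inverse correlation length}

It suffices to prove Eq.~(5) for $\alpha=z$, and we omit this label. Let
$A_0$ be a constant to be fixed below. If $A_s\le A_0$, then Eq.~(5)
follows from Eq.~(4). Otherwise take any $A$ with $A_0\le A<A_s$, so that
$\kappa_L\ge A/L$ for all large $L$. Let $G_L$ be the two-point function of
the bar and $\chi_L$ its sum over the bar. Applying (v) and (i) to all
cubes of side less than $L$ centered at the origin gives
\begin{equation}
 \chi_L\ge cL. \tag{17}
\end{equation}

We first show that a fixed fraction of $\chi_L$ comes from a small box. Put
$n_0=\lceil L/A\rceil$ and $\Sigma(n)=\sum_{x,y}G_L(x,y,n)$. The gap gives
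$\Sigma(n+n_0)\le e^{-1}\Sigma(n)$ for $n\ge0$, and (i) gives
$\Sigma(0)\le C\Sigma(1)$. Hence the layers $1\le z\le n_0$ contribute at
least $c\chi_L$.

Let $M_y$ be the sum of the spins in the rows $y+1,\dots,y+w$ of the cross
section. Its spectral measure $\nu$ is supported on $E\ge1/n_0$, and
\[
 \int\frac2E\,d\nu\le\int\coth\frac E2\,d\nu
 =\sum_{n=-\infty}^\infty\langle M_0e^{-|n|H}M_0\rangle\le Lw\chi_L .
\]
For $2w\le|y|\le L/2$, Eq.~(11) with $\tau=|y|/4v$ therefore gives
\[
 \sum_{n=1}^{n_0}\langle M_0e^{-nH}M_y\rangle
 \le C(vn_0/y)^2Lw\chi_L+{\cal E}.
\]
Sum this over those $y$. On the left, every displacement with $|y|\ge3w$
is counted $Lw^2$ times. Such displacements in the layers $1\le z\le n_0$
thus contribute at most $C(vn_0/w)^2\chi_L+{\cal E}$. We take $w$ to be a
large constant times $vn_0$, which is proportional to $L$. The same
argument applies in the $x$ direction with $u$ in place of $v$. For large
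$L$ we arrive at
\begin{equation}
 \sum_{|x|\le Cn_0,\ |y|\le Cvn_0,\ |z|\le n_0}G_L(x,y,z)\ge c\chi_L .
 \tag{18}
\end{equation}

Now compare the bars of sides $L$ and $kL$, where $k$ is a power of 2. Let
$b_x,b_y,b_z$ be twice the three bounds in Eq.~(18) for the side $kL$,
rounded up to integers. Define
\[
 \phi(q)=\prod_\alpha\max\{1-|q_\alpha|/b_\alpha,0\},\qquad
 {\cal V}=\sum_q\phi(q)=b_xb_yb_z\le Cv(kL/A)^3 .
\]
The function $\phi$ is non-negative and positive definite, and it is at
least $1/8$ on the box. If $A_0$ is a large enough multiple of $k$, its
support fits into the smaller bar. Consequently,
\begin{equation}
 \sum_q\phi(q)G_{kL}(q)\ge c\chi_{kL},\qquad
 \sum_q\phi(q)G_L(q)\le\chi_L . \tag{19}
\end{equation}

Multiply the Boltzmann weight of either bar by $e^{\lambda Q}$, where
\[
 Q=\sum_{p,q}\phi(q)S_pS_{p+q},\qquad\lambda=1/(5\chi_L{\cal V}),
\]
and call the new free energy $f[\lambda]$. On a long $L\times L\times n$
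torus, let ${\sf G}$ be the covariance matrix and $\Phi$ the matrix of
$Q$. They commute, are positive semidefinite, and obey
$\lambda\|\Phi{\sf G}\|\le1/4$. Applying (ii) term by term gives
\[
 \langle e^{\lambda Q}\rangle\le\det(1-2\lambda\Phi{\sf G})^{-1/2}
 \le\exp(2\lambda\,{\rm Tr}\,\Phi{\sf G}).
\]
Jensen's inequality, property (vi) and this bound yield, in that order,
\[
 f_{kL}+\lambda\sum_q\phi(q)G_{kL}(q)\le f_{kL}[\lambda]\le f_L[\lambda]
 \le f_L+2\lambda\sum_q\phi(q)G_L(q).
\]
Since $f_{kL}\ge f_\infty$ by (vi), Eq.~(19) implies
\begin{equation}
 \chi_{kL}\le C_2\chi_L\,[1+{\cal V}(f_L-f_\infty)], \tag{20}
\end{equation}
with $C_2$ independent of $k$.

Fix $k$ with $\sqrt k\ge2C_2$; this also fixes $A_0$. By Eq.~(17),
$\chi_{kL}\ge\sqrt k\,\chi_L$ for infinitely many $L$. For these, Eq.~(20)
requires ${\cal V}(f_L-f_\infty)\ge1$. Thus $A_f\ge cA^3/v$, and letting
$A$ increase to $A_s$ proves Eq.~(5). Equation (6) follows because
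$\max\{1,A_s^3\}\ge A_s$.

\section{Discussion}

Consider first the geometric mean. Under Eq.~(2) it would equal $Y$ for all
couplings, whereas by Eq.~(6) it is unbounded. The ratio $A_f/A_s$ is
unbounded as well. Hence the first two relations in Eq.~(2) cannot hold
together for any choice of the prefactors $R_\alpha$. Both conclusions hold
separately for each value of $J_x/J_z$.

The order of limits is essential. At fixed $L$ the bar falls into
independent strips as $J_y\to0$, and a drift of the amplitudes could be a
finite-size effect. In Eq.~(3) the limit $L\to\infty$ comes first, so every
system considered is three-dimensional. For $J_x=J_z$, Table I of
Ref.~\cite{Y1} shows $A_f/A_s$ rising from 0.290 to 0.391 as $J_y/J_x$ falls
from 1 to 0.25. This trend agrees with Eq.~(6).

The exponent $1/3$ is probably not optimal. The rescaling picture
\cite{INW,Y2} suggests $A_f\propto\xi_x/\xi_y$ for weakly coupled planes,
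where $\xi_\alpha$ are the bulk correlation lengths. With the crossover
exponent $7/4$ \cite{LS}, one expects $A_f\propto\epsilon^{-4/7}$. This
last estimate is heuristic.

We have not proved that the limits in Eq.~(1) exist or that $A_f$ is
finite. If either fails, Eq.~(2) fails with it. The theorem does not decide
the geometric mean of $A_s$ itself or the energy-energy amplitude. It is
compatible with the restricted universality of ratios at $J_x=J_y$
expected in Ref.~\cite{Y2}.

\section{Conclusions}

Rigorous lower bounds have been obtained for the critical free-energy
amplitude of the fully anisotropic simple-cubic Ising model. Its
directional geometric mean, and its ratio to the inverse correlation-length
amplitude, grow at least as $(J_y/J_x)^{-1/3}$ when $J_y/J_x\to0$. Unlike
in two dimensions, the anisotropy cannot be absorbed in one prefactor.

\appendix

\section{Light cone of the transfer matrix}

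Let $\sigma^1,\sigma^3$ be Pauli matrices. Up to a scalar,
\[
 V=e^{I/2}V_0e^{I/2},\qquad I=K_y\sum_p\sigma^3_p\sigma^3_{p+e_y}.
\]
Here $V_0$ is the tensor product, over the rows $y={\rm const}$, of the
matrices
\[
 e^{(K_x/2)\sum\sigma^3_j\sigma^3_{j+1}}\;e^{K_z^*\sum\sigma^1_j}\;
 e^{(K_x/2)\sum\sigma^3_j\sigma^3_{j+1}},\qquad\tanh K_z^*=e^{-2K_z}.
\]
Write ${\cal U}_tB=V^{-it}BV^{it}=B(t)$, and define ${\cal U}^0_t$ in the
same way with $V_0$.

{\it A single row.} Put $b_{2j-1}=\sigma^1_j$ and
$b_{2j}=\sigma^3_j\sigma^3_{j+1}$, with the indices of $b$ taken modulo
$2a$. In the sector of spin parity $P=\pm1$ one has
$b_k=i\gamma_k\gamma_{k+1}$, with Majorana operators obeying
$\gamma_{k+2a}=-P\gamma_k$. The row matrix is the exponential of a
quadratic form in the $\gamma_k$ \cite{Ka}. It acts on them through a
$2\times2$ Fourier symbol which is a trigonometric polynomial, independent
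of $a$ and $P$, and positive definite with determinant one. The logarithm
of the symbol is thus analytic in a strip, and its Fourier coefficients
decay exponentially. Also, $\gamma_k\gamma_{k+r}$ is a phase times
$b_k\cdots b_{k+r-1}$. For both values of $P$, the logarithm of the row
matrix is therefore the same sum
\[
 \sum_{k=1}^{2a}\sum_{r\ge1}h_{k,r}\,b_k\cdots b_{k+r-1},\qquad
 |h_{k,r}|\le Ce^{-cr}.
\]

The Lieb-Robinson bound for exponentially decaying interactions
\cite{HK,NSY} applies to this sum. It gives constants $u_0,\mu>0$ such
that, for an operator $\sigma$ at the site $p$ with $\|\sigma\|\le1$,
\begin{equation}
 {\cal U}^0_\theta\sigma=\sum_{r\ge0}B_r,\qquad\|B_r\|\le Ce^{-\mu r}.
 \tag{A1}
\end{equation}
Here $B_r$ is supported in the row of $p$, within the distance
$R_r=u_0|\theta|+r$ of $p$. We put $u=4u_0$.

{\it An integral equation.} The kernel
$\beta(s)=(\pi/4)\cosh^{-2}(\pi s/2)$ has the Fourier transform
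$\omega/\sinh\omega$. Hence every finite sum $\Psi(t)$ of exponentials
$e^{i\omega t}$ with real $\omega$ obeys
\[
 \Psi'(t)=\int\beta(s)\,\frac{\Psi(t+s+i)-\Psi(t+s-i)}{2i}\,ds .
\]
(Related filters occur in quantum belief propagation \cite{Ha}.) Apply this
to $\Psi(t)={\cal U}_t{\cal U}^0_{-t}$. With ${\rm Ad}(W)B=WBW^{-1}$, one
has $\Psi(t\pm i)={\cal U}_t\,{\rm Ad}(V^{\pm1}V_0^{\mp1})\,
{\cal U}^0_{-t}$. Integrating and multiplying by ${\cal U}^0_t$ gives
\begin{equation}
 {\cal U}_t={\cal U}^0_t+\int_0^tdt'\int ds\,\beta(s)\,
 {\cal U}_{t'+s}\,{\cal D}\,{\cal U}^0_{t-t'-s}, \tag{A2}
\end{equation}
where ${\cal D}=[{\rm Ad}(VV_0^{-1})-{\rm Ad}(V^{-1}V_0)]/2i$.

Now
\[
 V^{\pm1}V_0^{\mp1}=e^{\pm I/2}\exp(\pm V_0^{\pm1}IV_0^{\mp1}/2).
\]
Each exponent is a sum of commuting terms of bounded diameter and of norm
at most $C\epsilon$. In a conjugation, only the terms meeting the support
of the operator survive, and for $B_r$ there are at most $C(R_r+1)$ of
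them. Thus ${\cal D}B_r$ is supported within a bounded distance of the
segment carrying $B_r$, and
\begin{equation}
 \|{\cal D}B_r\|\le C\epsilon(R_r+1)e^{C\epsilon R_r}\|B_r\|. \tag{A3}
\end{equation}

{\it Proof of Eq.~(10).} Fix $B'$ with $\|B'\|=1$. Let $c_p(t)$ be the
maximum of $\|[{\cal U}_t\sigma,B']\|$ over operators $\sigma$ at $p$ with
$\|\sigma\|\le1$. Average ${\cal U}_{-t}B'$ over conjugations by the Pauli
matrices and the identity at each site of $D$. The result commutes with
every $B$ supported on $D$, and it differs from ${\cal U}_{-t}B'$ by at
most $\sum_{p\in D}c_p(t)$. Therefore
\begin{equation}
 \|[{\cal U}_tB,B']\|\le2\|B\|\sum_{p\in D}c_p(t). \tag{A4}
\end{equation}

Define $d$ by Eq.~(9), for the moment with any small $v$ exceeding a large
multiple of $\epsilon$. Since the system is finite, so is
\[
 {\cal N}=\sup_{p,t}\,c_p(t)\,e^{v[d(p,D')-|t|]} .
\]
On the support of ${\cal D}B_r$, the quantity $v\,d(\cdot,D')$ is at least
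$v\,d(p,D')-vR_r/u-C$. Equations (A1), (A3) and (A4) then give
\begin{align*}
 \|[{\cal U}_t{\cal D}{\cal U}^0_\theta\sigma,B']\|
 &\le C\epsilon{\cal N}e^{v[|t|-d(p,D')]}
 \sum_r(R_r+1)^2e^{2vR_r/u-\mu r}\\
 &\le C\epsilon{\cal N}e^{v[|t|-d(p,D')]}(1+|\theta|)^2e^{v|\theta|/2}.
\end{align*}
By Eq.~(A1), the first term of Eq.~(A2) contributes at most
$Ce^{v[|t|-d(p,D')]}$ to $c_p(t)$. In the second term the $s$ integral
converges because $\beta(s)\le\pi e^{-\pi|s|}$. The $t'$ integral gives a
factor of at most
\[
 e^{v|t|}\int_0^\infty(1+\theta)^2e^{-v\theta/2}d\theta
 \le Ce^{v|t|}v^{-3}.
\]
Consequently ${\cal N}\le C+C\epsilon v^{-3}{\cal N}$. Taking
$v=C_1\epsilon^{1/3}$ with $C_1$ large gives ${\cal N}\le C$, and Eq.~(10)
follows from Eq.~(A4).

{\it Proof of Eq.~(11).} We follow the filtering method of Ref.~\cite{HK}.
Let $\zeta$ be a fixed smooth cutoff with values in $[0,1]$, equal to 1 on
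$[0,1/2]$ and to 0 beyond 1. Put
\[
 \psi(E)=\frac2\pi\int_0^\infty\frac{t\sin Et}{t^2+n^2}\,
 \zeta(t/\tau)\,dt .
\]
Without the cutoff, the right side is $e^{-nE}$ for $E>0$. Two integrations
by parts bound the difference by $C(\tau E)^{-2}$, uniformly in $n$. For
$\tau E\le1$ both functions are bounded by one. Hence
\[
 |e^{-nE}-\psi(E)|\le C\min\{1,(\tau E)^{-2}\}.
\]
By the Schwarz inequality and $\nu_M=\nu_{M'}$, this difference produces
the first term of Eq.~(11). The matrices $M,M',H$ are real and symmetric,
so $2i\langle M\sin(tH)M'\rangle=\langle[M,M'(t)]\rangle$. Equation (10)
therefore bounds $\langle M\psi(H)M'\rangle$ by the second term.

\section{Correlations of block spins}

Here we prove Eq.~(12). All quantities refer to the bulk. Inequalities
involving $H$ are applied on bars and then carried to the bulk by (iv). Let
$s(\ell,m,n)$ be the mean square of the mean spin in an
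$\ell\times m\times n$ box. Put $s(\ell,m)=s(\ell,m,1)$, so that
$s(\ell,m,n)\le s(\ell,m)$.

Use Eq.~(11) for the transfer matrix along $x$, at distance one. Take an
$m\times n$ rectangle in the $yz$ plane, its translate by $2n$ along $z$,
and $\tau=n/2u$. The left side is bounded below by means of (i). On the
right we use
\[
 \min\{1,(\tau E)^{-2}\}\le Cn^{-2}\sum_{j,j'=1}^ne^{-|j-j'|E}.
\]
The result is
\begin{equation}
 m^{-2}\sum_{y,y'=1}^mG(0,y-y',3n)\le Cs(n,m,n)+{\cal E}. \tag{B1}
\end{equation}

{\it Growth of the planar susceptibility.} Let
$W(R)=\sum_{|x|,|y|\le R}G(x,y,0)$. We claim that $R^{-1/8}W(R)$ is
unbounded. In the proof of this claim, constants may depend on $\epsilon$.
Suppose that $W(R)\le CR^{1/8}$ for all $R\ge1$.

By (iii), the mean spins of two $n\times n$ squares in the $xz$ plane,
displaced by $j$ along $y$, differ by at most $Cj/n^2$ in mean square. For
$m\le n$ this gives
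\[
 s(n,1,n)\le2s(n,m,n)+Cm/n^2\le2W(n)/(nm)+Cm/n^2 .
\]
Choose $m=\lceil\sqrt n\,\rceil$. Equation (B1) for a single row then shows
that
\begin{equation}
 g(z)\equiv G(0,0,z)\le C(1+z)^{-11/8}\qquad(z\ge0). \tag{B2}
\end{equation}

Next we use the reflected-current argument of Duminil-Copin and Panis
\cite{DP}. They state it for isotropic couplings, so we repeat it. Let
$p\mapsto\bar p$ be the reflection in the plane $z=n$, and take a large
symmetric box with free boundaries. A random current assigns integers
$n_e\ge0$ to the bonds, with weight $\prod_eK_e^{n_e}/n_e!$. Its sources
are the sites of odd degree. The weight of the currents with sources $p,q$,
relative to that of the sourceless ones, is $\langle S_pS_q\rangle$.

Fold the current above the plane onto the current below it. Let $D_+$ be
the set of sites below the plane that the folded current does not join to
the plane. If a site $q$ below the plane is joined to it, exchange the
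upper and lower edges along a joining path. This preserves the weight and
toggles the sources $q,\bar q$ \cite{ADTW}. For the sourceless current it
follows that
\[
 {\rm Prob}(q\notin D_+)=\langle S_qS_{\bar q}\rangle .
\]
It also follows that the currents with sources $0,p$ and with $p\in D_+$
have the relative weight
$\langle S_0S_p\rangle-\langle S_0S_{\bar p}\rangle$.

Given $D_+$, no current leaves $D_+$, and the current inside it is
constrained only by its sources. A factor $\langle S_0S_p\rangle_{D_+}$
therefore converts the sourceless current into one with sources $0,p$. For
the latter, condition on the folded cluster of $p$. Outside this cluster
and its mirror image the current is sourceless, on a smaller symmetric
graph. By (i), a site $q$ is then joined to the plane with probability at
most $\langle S_qS_{\bar q}\rangle$. Thus, for $q$ below or on the plane,
\begin{equation}
 {\rm E}\bigl[1_{\{0,p\in D_+,\ q\notin D_+\}}
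 \langle S_0S_p\rangle_{D_+}\bigr]
 \le\bigl(\langle S_0S_p\rangle-\langle S_0S_{\bar p}\rangle\bigr)
 \langle S_qS_{\bar q}\rangle. \tag{B3}
\end{equation}

Define $D_-$ in the same way for the plane $z=-n$, with an independent
current. Put $D=D_+\cap D_-\cap\{|x|,|y|\le R\}$. For large $n$, this set
contains the origin with probability at least $1-2g(2n)\ge1/2$, and in that
event $\varphi(D)\ge1$ by (v). A bond leaving $D$ leaves $D_+$, or $D_-$,
or the range $|x|,|y|\le R$. We use (i) and Eq.~(B3) in the first two
cases. By monotonicity of $G$, the third contributes at most $CnW(R)/R$.
Letting the boxes grow, we find
\begin{equation}
 \frac12\le C\sum_{k=1}^{2n}g(2k-2)\sum_{|x|,|y|\le R}
 [G(x,y,n-k)-G(x,y,n+k)]+\frac{CnW(R)}R. \tag{B4}
\end{equation}

Each bracket is non-negative by (i). The inner sum is therefore at most
$4[U(|n-k|)-U(n+k)]$, where
\[
 U(z)=\sum_{|x|,|y|\le2R}\Bigl(1-\frac{|x|}{2R}\Bigr)
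 \Bigl(1-\frac{|y|}{2R}\Bigr)G(x,y,z).
\]
Up to a factor, $U$ is the correlation $\langle Me^{-zH}M\rangle$ of a
square block. It is thus convex and non-increasing for $z\ge0$, and
\[
 U(|n-k|)-U(n+k)\le4kU(0)/n\le4kW(2R)/n .
\]
Take $R=n^2$. By Eq.~(B2), the right side of Eq.~(B4) is at most
$Cn^{1/4}(n^{-3/8}+n^{-1})$, which tends to zero. This contradiction proves
the claim. As $s(2R,2R)\ge W(R)/16R^2$, the product $R^{15/8}s(R,R)$ is
unbounded along the powers of 2.

{\it Choice of the rectangle.} In (iii), integrate over $k_z$ and use
$(k_x^2+k_y^2)^{1/2}\ge|k_x|^\theta|k_y|^{1-\theta}$. This gives
\begin{equation}
 s(\ell,m)\le C_{\theta,\epsilon}\,\ell^{\theta-1}m^{-\theta},\qquad
 0<\theta<1. \tag{B5}
\end{equation}
We select a regular scale (cf.\ Ref.~\cite{AD}) by the device of P\'olya
peaks. Let $\omega(r)=\max\{r^{-15/16},r^{-1/4}\}$. For a given $N$, choose
powers of two $\ell,m$ that maximize $s(\ell,m)/\omega(\ell m/N)$. The
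maximum exists by Eq.~(B5) with $\theta=1/2$. Since
$\omega(rr')\le\omega(r)\omega(r')$,
\begin{equation}
 s(\ell',m')\le\omega(\ell'm'/\ell m)\,s(\ell,m) \tag{B6}
\end{equation}
for all powers of two $\ell',m'$. Comparison with the squares of area
$R^2\le N$ gives
\[
 (\ell m)^{15/16}s(\ell,m)\ge\max_{R^2\le N}R^{15/8}s(R,R)\to\infty
 \qquad(N\to\infty),
\]
where $R$ runs over powers of two. Equation (B5) with $\theta=1/16$ and
$15/16$ then shows that both $m$ and $\ell$ tend to infinity.

{\it Proof of Eq.~(12).} From here on the constants are again independent
of $\epsilon$. Write $s=s(\ell,m)=\Gamma(0)$ and
$\tau_0=\max\{\ell/u,m/v\}$. As $s\ge1/\ell m$, terms exponentially small
in $\tau_0$ are $o(s)$.

Divide the side that attains $\tau_0$ into $k$ equal parts, where $k$ is a
power of 2. Split the mean spin accordingly, $M=\sum_iM_i$. By Eq.~(B6),
$\langle M_i^2\rangle\le k^{-17/16}s$. The pairs with $|i-j|\le1$ thus
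contribute at most $3k^{-1/16}s$ to $\langle M^2\rangle$, which is below
$s/2$ for a large constant $k$. Some other pair must have
$\langle M_iM_j\rangle\ge s/2k^2$.

Apply (i) and Eq.~(11) to this pair, with $\tau=\tau_0/2k$, and use
$\min\{1,(\tau E)^{-2}\}\le e^{1-n_1E}+(n_1/\tau)^2$. For every integer
$n_1\ge1$ we obtain
\[
 cs\le\langle M_ie^{-H}M_j\rangle
 \le C\Gamma(n_1)+C(n_1/\tau)^2s+{\cal E}.
\]
Taking $n_1$ to be the integer part of a small constant times $\tau_0$
gives
\begin{equation}
 \Gamma(n_1)\ge c_1s. \tag{B7}
\end{equation}

On the other hand, (i) and Eqs.~(B1) and (B6) show that
\[
 \Gamma(3n)\le Cs(n,m)+{\cal E}\le C(\ell/n)^{1/4}s+{\cal E}
\]
for powers of two $n\ge\max\{\ell,n_1/6\}$. Since $\Gamma$ is
non-increasing, there is a constant $C_3$ such that $\Gamma(n)\le c_1s/2$
for all $n\ge\max\{C_3\ell,n_1\}$. Together with Eq.~(B7), this forces
$n_1<C_3\ell$. Hence $\tau_0\le C\ell$, and so $m\le Cv\ell$. Also
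$n_1\ge c\ell$, because $\tau_0\ge\ell/u$. Equation (12) now holds with
$n_2=\lceil C_3\ell\rceil$.

\end{document}
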